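\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cdb}{{\mathbb C}}
\newcommand{\Ndb}{{\mathbb N}}

\begin{document}

\title[Operator algebras with cai: a short counterexample]{Operator algebras with contractive approximate identities: a short counterexample on weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Blecher and Read proved that a semisimple operator algebra with a contractive approximate identity may be a modular annihilator algebra without being weakly compact or nc-discrete. We give a short proof, using one explicit sequence of triangular matrices. The resulting algebra is commutative. It has a singly generated subalgebra which also yields the main theorem of the same authors' later paper on a `large' operator algebra in $c_0$.
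\end{abstract}

\maketitle

\section{Introduction}

By an {\em operator algebra} we mean a norm closed algebra of bounded operators on a complex Hilbert space. It is {\em approximately unital} when it possesses a contractive approximate identity (cai).

A Banach algebra $A$ is called {\em weakly compact} if, for each $a \in A$, the operator $x \mapsto axa$ on $A$ is weakly compact. Among semisimple Banach algebras, the {\em modular annihilator algebras} are exactly those in which $0$ is the only possible limit point of the spectrum of an element \cite[Theorem 8.6.4]{Pal}. Almus, Blecher and Read asked in \cite[p.\ 76]{ABR} whether this spectral condition forces a semisimple approximately unital operator algebra to be weakly compact, or at least nc-discrete (defined below). Blecher and Read answered both questions in \cite[Section 7]{BRIII}, later published separately as \cite{BRW}. We take their answer as the main theorem of \cite{BRIII}. With the word `commutative' omitted, it is the following.

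\begin{theorem} \label{main}
There is a commutative semisimple operator algebra $A$ with a cai such that:
\begin{itemize}
\item [(1)] No element of $A$ has a spectrum which accumulates at a nonzero point. Thus $A$ is a modular annihilator algebra.
\item [(2)] $A$ is neither weakly compact nor separable.
\item [(3)] $A$ is not nc-discrete.
\end{itemize}
\end{theorem}

In \cite{BRIII} the matrix algebras are renormed by diagonal similarities, averages of powers of the shift are shown to act as an approximate identity on one another, and the example is the largest algebra for which these form a cai. Most of the labor goes into (1), which is obtained from triangular truncation, a bound on the powers of the truncated matrices, and a uniform resolvent estimate. The only other construction known to us is the separable commutative one in \cite{BRIV}, which is considerably longer.

We start instead from a single operator $T$, a direct sum of matrices imitating the Volterra operator. It has positive real part, which supplies the cai. Its blocks are diagonalizable, which gives semisimplicity. It is quasinilpotent modulo null sequences of matrices, and by commutativity the whole algebra inherits this, which gives (1). No renorming or truncation occurs, and the only real computation is the counting argument in Lemma \ref{mat}. Section 2 contains the complete proof of Theorem \ref{main}. Section 3, which that proof does not use, recovers \cite[Theorem 1.1]{BRIV} and lists some further properties of the example.

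Several ingredients are borrowed. From \cite[Section 7]{BRIII} we take the setting of bounded sequences of matrices, the constant test vector, the embedding of $\ell^\infty$ by multiplying a cube, and the choice of open projection for (3). The averages of shifts used there are also discrete Volterra convolutions. That an operator with positive real part generates an algebra with a cai is known \cite[Section 3]{BRII}, and the Volterra operator appears in this connection in \cite{BRI}. Lemma \ref{spec} is a block diagonal case of Ruston's description of Riesz operators \cite{Rus}; compare also \cite[Lemma 2.2]{BRIV}. We prove all of these facts in the form needed.

We now fix notation. Let $M = \oplus^\infty_n \, M_n$ be the $C^*$-algebra of bounded sequences $a = (a_n)$ with $a_n \in M_n = M_n(\Cdb)$, acting on $\oplus^2_n \, \Cdb^n$. We identify its center with $\ell^\infty$, write $P_n$ for the identity of the $n$th block, and put $q_N = P_1 + \cdots + P_N$. Let $K$ be the closed ideal of sequences with $\Vert a_n \Vert \to 0$. The quotient map $\pi : M \to M/K$ satisfies
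$$\Vert \pi(a) \Vert = \limsup_n \, \Vert a_n \Vert .$$
The closed algebra generated by an operator $x$ is written ${\rm oa}(x)$, and spectra in a nonunital algebra are taken in its unitization.

If $A$ is a closed subalgebra of $M$ with a cai, then $A^{**}$ is identified with the weak* closure of $A$ in the von Neumann algebra $M^{**}$, and it has an identity $e$ (see \cite[Section 2.5]{BLM}). A projection $p \in A^{**}$ is {\em open} if it is the weak* limit of a net $(x_t)$ in $A$ with $p x_t = x_t$, and is {\em closed} if $e - p$ is open. Following \cite{ABS}, $A$ is {\em nc-discrete} if each open projection is closed.

\section{A commutative modular annihilator algebra which is not weakly compact}

For each $n \in \Ndb$ choose $n$ distinct numbers $\lambda_{n,1}, \dots , \lambda_{n,n}$ in $(\frac{1}{n+1}, \frac{1}{n}]$. Let $T_n \in M_n$ have these numbers on its diagonal, $\frac{1}{n}$ everywhere below the diagonal, and $0$ everywhere above it.

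\begin{lemma} \label{mat}
For all $n, k \in \Ndb$ we have $T_n + T_n^* \geq 0$ and
$$\frac{1}{(k+1)!} \; \leq \; \Vert T_n^k \Vert \; \leq \; \frac{1}{n^k} \binom{n+k-1}{k} .$$
\end{lemma}

\begin{proof}
Since $2 \lambda_{n,j} \geq \frac{1}{n}$, the matrix $T_n + T_n^*$ is the sum of a nonnegative diagonal matrix and the rank one projection with all entries $\frac{1}{n}$. So it is positive.

Let $S \in M_n$ have $1$'s on and below the diagonal and $0$'s above. Entry by entry we have $S/(n+1) \leq T_n \leq S/n$, and hence $S^k/(n+1)^k \leq T_n^k \leq S^k/n^k$. The $(i,j)$ entry of $S^k$ counts the chains of integers $i = i_0 \geq i_1 \geq \cdots \geq i_k = j$, and there are $\binom{n+r-1}{r}$ nonincreasing $r$-tuples in $\{ 1, \dots , n \}$. Thus each row sum and each column sum of $S^k$ is at most $\binom{n+k-1}{k}$, and the upper bound follows by the Schur test. Also, the sum of all entries of $S^k$ is $\binom{n+k}{k+1}$. So for the unit vector $\eta = n^{-1/2}(1, \dots , 1)$,
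\[
\langle T_n^k \eta , \eta \rangle \geq \frac{1}{n (n+1)^k} \binom{n+k}{k+1}
= \frac{(n+1) \cdots (n+k)}{(n+1)^k \, (k+1)!} \geq \frac{1}{(k+1)!} . \qedhere
\]
\end{proof}

Taking $k = 1$ shows that $T = (T_n)$ is a contraction in $M$, and that $T \notin K$. Letting $n \to \infty$ shows that $\Vert \pi(T)^k \Vert \leq 1/k!$, so $\pi(T)$ is quasinilpotent. Our example is the commutative operator algebra
$$A = \overline{\rm Span} \, \{ z T^k : z \in \ell^\infty , \; k \geq 1 \} \subset M .$$

\begin{lemma} \label{spec}
Let $a \in A$. Then $\pi(a)$ is quasinilpotent. For each $\epsilon > 0$ there is an $N$ such that every point of ${\rm Sp}_M(a)$ of modulus greater than $\epsilon$ is an eigenvalue of one of $a_1, \dots , a_N$. The spectrum of $a$ in any closed subalgebra of $M$ containing $1$ and $a$ equals ${\rm Sp}_M(a)$.
\end{lemma}

\begin{proof}
In a commutative Banach algebra the quasinilpotent elements form a closed ideal. Applying this to the closed algebra generated by $\pi(\ell^\infty)$ and $\pi(T)$ gives the first assertion.

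Hence there is a $k$ with $\Vert \pi(a^k) \Vert < \epsilon^k$, and then an $N$ with $\Vert a_n^k \Vert \leq \epsilon^k$ for all $n > N$. So the tail $(a_n)_{n > N}$ has spectral radius at most $\epsilon$. Since $a$ is the direct sum of $a_1, \dots , a_N$ and this tail, the second assertion follows. In particular ${\rm Sp}_M(a)$ is countable and so has connected complement. Such a spectrum is unchanged on passing to a closed unital subalgebra.
\end{proof}

Since $\pi(1)$ is not quasinilpotent, $1 \notin A$, and $A + \Cdb 1$ is the unitization of $A$.

\begin{lemma} \label{cai}
$A$ is semisimple, and it has a cai lying in ${\rm oa}(T)$.
\end{lemma}

\begin{proof}
If $a \in A$ then $a_n = f(T_n)$ for some polynomial $f$ depending on $n$, since subspaces of $M_n$ are closed. So $a_n$ is lower triangular with diagonal entries $f(\lambda_{n,j})$, and each map $a \mapsto (a_n)_{jj}$ is a character of $A$. If all these characters vanish at $a$ then each $a_n = 0$, because $T_n$ has distinct eigenvalues and so is diagonalizable. This proves semisimplicity.

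By Lemma \ref{spec}, the spectrum of $T$ in ${\rm oa}(T) + \Cdb 1$ lies in $[0,1]$. We may therefore define
$$u_m = mT (1 + mT)^{-1} \in {\rm oa}(T), \qquad m \in \Ndb .$$
As $T + T^* \geq 0$, we have $\Vert mT \xi \Vert \leq \Vert (1 + mT) \xi \Vert$ for every vector $\xi$, so that $\Vert u_m \Vert \leq 1$. Moreover $T - T u_m = u_m/m \to 0$. Thus $a u_m \to a$ when $a = z T^k$, and by linearity and density for all $a \in A$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm \ref{main}}]
The last two lemmas give everything except (2) and (3).

(2) \ For $z \in \ell^\infty$ we have $zT \in A$, and by Lemma \ref{mat},
$$\Vert z \Vert \geq \Vert T (zT) T \Vert = \sup_n \, |z_n| \, \Vert T_n^3 \Vert \geq \frac{1}{24} \, \Vert z \Vert .$$
So $z \mapsto T(zT)T$ embeds $\ell^\infty$ isomorphically in $A$, and $A$ is not separable. If $x \mapsto TxT$ were weakly compact on $A$, then this embedding would be weakly compact too, and $\ell^\infty$ would be reflexive.

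(3) \ Since $T_n$ is invertible, there is a polynomial $f$ with $f(0) = 0$ and $f(T_n) = I_n$. Hence $P_n = P_n f(T) \in A$. The projections $q_N \in A$ increase weak* to a projection $p \in A^{**}$, which is open since $p q_N = q_N$.

Suppose that $p$ is closed, so that there is a net $(x_t)$ in $A$ with $x_t = (e-p) x_t \to e - p$ weak*. Since $P_n (e - p) = 0$, we have $P_n x_t = 0$ for all $n$, that is, $x_t = 0$. Thus $p = e$, and so $q_N T \to T$ weakly. This is impossible, because the $q_N T$ lie in the closed subspace $K$, and $T$ does not.
\end{proof}

\section{A singly generated example, and further properties}

Write $A_{00}$ for the set of finitely supported sequences in $A$. We first deduce the main theorem of \cite{BRIV}.

\begin{corollary} \label{large}
The algebra $B = {\rm oa}(T)$ is semisimple and has a cai, and the nonzero points of the spectrum of $T$ form a null sequence. The closed span $B_0$ of the corresponding spectral idempotents has a cai, but $B_0 \neq B$, and multiplication by $T$ is not weakly compact on $B$. Finally, $B$ lies in the strong operator closure of $B_0$, whereas in another completely isometric representation it does not.
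\end{corollary}

\begin{proof}
The characters and the cai in Lemma \ref{cai} serve for $B$ as well. By Lemma \ref{spec}, the spectrum of $T$ consists of $0$ and the $\lambda_{n,j}$. These numbers are all different, since the intervals $(\frac{1}{n+1}, \frac{1}{n}]$ are disjoint. The analytic functional calculus acts block by block. So the spectral idempotent $E_{n,j} \in B$ for $\lambda_{n,j}$ vanishes off the $n$th block, and there it is the corresponding spectral idempotent of $T_n$. As $T_n$ is diagonalizable, the $E_{n,j}$ span $A_{00}$. Hence $B_0 = \overline{A_{00}}$, which has cai $(q_N)$ and satisfies $c_0 \subset B_0 \subset K$. In particular $T \notin B_0$.

By Lemma \ref{mat} we have $\Vert Tz \Vert \geq \frac{1}{2} \Vert z \Vert$ on the nonreflexive subspace $c_0$ of $B$, so multiplication by $T$ is not weakly compact. Clearly $q_N a \to a$ strongly for each $a \in B$. On the other hand, represent the $C^*$-algebra $M/K$ faithfully on a Hilbert space, and consider the complete isometry $a \mapsto a \oplus \pi(a)$. The image of $B_0$, and hence its strong closure, vanishes on the second summand, but the image of $T$ does not.
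\end{proof}

Blecher and Read also determine the diagonal, the socle and the compact projections for their algebra in \cite[Section 7]{BRIII}. The answers for ours are of the same kind. Here a closed projection $q \in A^{**}$ is {\em compact} if $aq = qa = q$ for some contraction $a \in A$, and the {\em diagonal} is $\Delta(A) = \{ a \in A : a^* \in A \}$.

\begin{proposition}
For the algebra $A$ above:
\begin{itemize}
\item [(1)] $\Delta(A) = c_0$, and this contains no approximate identity for $A$.
\item [(2)] All idempotents of $A$ lie in $A_{00}$, which is the socle of $A$.
\item [(3)] Each compact projection in $A^{**}$ is a finite sum of the $P_n$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) \ We have seen that $c_0 \subset A$. If $a, a^* \in A$ then each $a_n$ is a diagonal matrix. It commutes with $T_n$, whose entries below the diagonal are nonzero, so it is scalar. Then $\pi(a)$ is normal and quasinilpotent, hence zero, and $a \in c_0$. The last assertion holds since $c_0 T \subset K$ and $T \notin K$.

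(2) \ If $a \in A$ is idempotent then $\pi(a)$ is a quasinilpotent idempotent, hence zero. Nonzero idempotents have norm at least $1$, so $a \in A_{00}$, and $a$ is a finite sum of the $E_{n,j}$. Since $E_{n,j} A = \Cdb E_{n,j}$, these are precisely the minimal idempotents, and the socle is their span.

(3) \ Suppose that $aq = q$ with $a \in A$. By the proof of Lemma \ref{spec} there is an $N$ for which $b = (1 - q_N) a$ has spectral radius less than $1$. Then $q - q_N q = b^k q \to 0$ as $k \to \infty$. So $q$ lies in $q_N A^{**}$, which equals the finite dimensional space $q_N A$. Thus $q$ is a projection in $\Delta(A) = c_0$.
\end{proof}

\end{document}
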